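\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathscr P}
\newcommand{\LL}{\mathscr L}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\B}{\mathscr B}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tW}{\tilde W}
\allowdisplaybreaks

\title{\bf A Short Proof of the Log-Harnack Inequality and Bismut Formula for SDEs with Distribution Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Wang proved the log-Harnack inequality for McKean--Vlasov SDEs with distribution dependent noise by a conditional coupling argument. We show that one substitution turns their equation into an SDE with constant noise started at the origin, without changing the terminal value. Their theorem is then an instance of the classical entropy bound for a change of drift. The substitution also yields their Bismut formula and their results for degenerate systems, where it lowers the short time exponent of the entropy from $4l-3$ to the optimal $2l-1$.
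\end{abstract}

\section{Introduction}

For $k>1$, write $\PP_k(\R^d)$ for the probability measures on $\R^d$ with finite $k$-th moment, and $\W_k$ for the $L^k$-Wasserstein distance. Fix $T,\lambda>0$. We study the equation
\begin{equation}\label{E}
\dd X_s=b_s(X_s,\LL_{X_s})\,\dd s+\lambda\,\dd W_s+\ts_s(\LL_{X_s})\,\dd\tW_s,\qquad s\in[0,T].
\end{equation}
Here $\LL_{X_s}$ is the law of $X_s$, the coefficients $b$ and $\ts$ are measurable with values in $\R^d$ and $\R^d\otimes\R^d$, and $(W,\tW)$ is a $2d$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\F,(\F_s),\mathbb P)$ with $\F_0$ atomless. A uniformly elliptic noise $\sigma_s(\LL_{X_s})\,\dd B_s$ takes this form with $\ts=(\sigma\sigma^*-\lambda^2I_d)^{1/2}$; this is the noise decomposition of Huang and Wang \cite{HW}.

Let $X^\mu$ be a solution with initial law $\mu$, and put
$$\mu_t=P_t^*\mu:=\LL_{X_t^\mu},\qquad P_tf(\mu):=\E f(X^\mu_t),\quad f\in\B_b(\R^d),$$
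where $\B_b$ denotes the bounded measurable functions. The main theorem of \cite{HW} is the log-Harnack inequality for Lipschitz coefficients, whose entropy form is
\begin{equation}\label{EC}
\Ent(P_t^*\nu|P_t^*\mu)\le\frac ct\,\W_2(\mu,\nu)^2,\qquad t\in(0,T].
\end{equation}
That paper also gives a Bismut formula for the derivative of $P_tf$ in $\mu$, and extends both results to stochastic Hamiltonian systems.

For distribution free noise, such results go back to \cite{W10} and \cite{Bi,EL} for diffusions, and to \cite{W18,RW19} for McKean--Vlasov SDEs. When the noise depends on the distribution, $X^\mu$ and $X^\nu$ may have different quadratic variations, so Girsanov's theorem cannot compare them directly. Huang and Wang condition on $(\tW,\F_0)$ and construct a coupling by change of measure in the sense of \cite{ATW}. They identify the conditional law of the coupled process, derive a conditional log-Harnack inequality from Young's inequality, and average it. The same scheme is followed in \cite{H}. Another approach is the bi-coupling method of Ren and Wang \cite{RW25}; see \cite{QRW} for degenerate equations. It allows the noise to depend on the position too, but assumes bounded diffusion coefficients and relies on the entropy inequality of \cite{BRS}, heat kernel bounds and a Harnack inequality with power.

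Our proof transforms each solution separately. Write \eqref{E} as
\begin{equation}\label{Z}
X^\mu_s=Z_s^\mu+\int_0^sb_r(X_r^\mu,\mu_r)\,\dd r+\lambda W_s,\qquad
Z^\mu_s:=X_0^\mu+\int_0^s\ts_r(\mu_r)\,\dd\tW_r.
\end{equation}
Both obstacles to Girsanov's theorem, the initial value and the distribution dependent noise, lie in $Z^\mu$, which is independent of $W$. Since only time $t$ matters, we replace the term $Z_s^\mu$ by the straight line $\frac stZ_t^\mu$ and keep the other two terms. The new process ends at $X_t^\mu$, starts at $0$ and has noise $\lambda W$. So $\mu$ now enters through the drift alone, and \eqref{EC} follows from the usual comparison of two drifts.

Thus we need no coupled process, no conditional Harnack inequality and no estimate under a changed measure. The Bismut formula comes from expanding the same comparison to first order, without the Pinsker inequality and iterated limits used in \cite{HW}. In the degenerate case an integration by parts replaces the Gramian estimate taken there from \cite{S}, and gives better exponents. Beyond standard stochastic calculus, the only result we use without proof is the chain rule for functions of measures, and only for the Bismut formulas.

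The idea of treating $\tW$ as known in advance is due to \cite{HW}. Moreover, the paths that we subtract from $X^\mu$ and $X^\nu$ differ by exactly the displacement of the coupling in \cite{HW}, so the underlying Girsanov density is theirs. Our contribution is the reduction to a change of drift and the shorter proofs it allows.

Section 2 treats \eqref{E}, with the main theorem in Subsection 2.1, and Section 3 treats the degenerate system. The ergodicity results in \cite[Section 4]{HW} are applications of the log-Harnack inequality, and we do not repeat them. Statements of \cite{HW} are quoted from its arXiv version. Throughout, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, and $\|z\|_t:=\sup_{s\le t}|z_s|$ for a path $z$. Constants $c$ may change from line to line and do not depend on $t$, the initial laws or $f$.

\section{Non-degenerate case}

\subsection{Log-Harnack inequality}

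We work under the hypothesis of \cite[Theorem 2.1]{HW}. The choice of matrix norm only changes $K$ by a constant factor.

\begin{enumerate}
\item[{\bf (A)}] For some $0\le K\in L^1([0,T])$ and all $s\in[0,T]$, $x,y\in\R^d$, $\mu,\nu\in\PP_2(\R^d)$,
\begin{align*}
&|b_s(x,\mu)-b_s(y,\nu)|^2+|\ts_s(\mu)-\ts_s(\nu)|^2\le K_s\big(|x-y|^2+\W_2(\mu,\nu)^2\big),\\
&|b_s(0,\delta_0)|+|\ts_s(\delta_0)|^2\le K_s.
\end{align*}
\end{enumerate}
It is standard that \eqref{E} is then well-posed and that, for a constant $c_0$,
\begin{equation}\label{ST}
\W_2(\mu_s,\nu_s)\le c_0\W_2(\mu,\nu),\qquad s\in[0,T].
\end{equation}
The contraction argument is recalled in step (a) of the proof of Theorem \ref{T2}.

\begin{thm}\label{T1}
Under {\bf (A)} there is a constant $c$ such that, for all $t\in(0,T]$, $\mu,\nu\in\PP_2(\R^d)$ and $0<f\in\B_b(\R^d)$,
$$P_t\log f(\nu)\le\log P_tf(\mu)+\frac ct\,\W_2(\mu,\nu)^2.$$
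By the variational formula for relative entropy, this is equivalent to \eqref{EC}.
\end{thm}

We first recall the comparison of two drifts. It is classical (compare the easy half of the variational formula in \cite{BD}), but we include the proof. The $\sigma$-field $\G:=\F_0\vee\sigma(\tW_s:s\le T)$ is independent of $W$. Hence $W$ is a Brownian motion for the augmentation of $\G\vee\sigma(W_r:r\le s)$, and all integrals against $W$ refer to this filtration. By a \emph{random drift} we mean a Borel$\,\otimes\,\G$-measurable map $F$ on $[0,t]\times\R^n\times\Omega$ with $\int_0^t(|F_s(0)|+\mathrm{Lip}(F_s))\,\dd s<\infty$ a.s.

\begin{lem}\label{L1}
Let $J$ be an $n\times d$ matrix, and let $F,g$ be random drifts with values in $\R^n$ and $\R^d$, such that $\Gamma:=(\int_0^t\sup_x|g_s(x)|^2\dd s)^{1/2}<\infty$ a.s. If
$$\dd U_s=F_s(U_s)\,\dd s+J\,\dd W_s,\quad \dd\bar U_s=(F_s+Jg_s)(\bar U_s)\,\dd s+J\,\dd W_s,\quad U_0=\bar U_0=0,$$
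then $\E\log f(U_t)\le\log\E f(\bar U_t)+\frac12\E\Gamma^2$ for $0<f\in\B_b(\R^n)$.
\end{lem}

\begin{proof}
Put
$$u_s:=g_s(U_s),\qquad I:=\int_0^t\langle u_s,\dd W_s\rangle,\qquad R:=\e^{I-\frac12\int_0^t|u_s|^2\dd s}.$$
Novikov's criterion on the events $\{\Gamma\le j\}\in\G$ gives $\E[R|\G]=1$. So $R\,\mathbb P$ agrees with $\mathbb P$ on $\G$, and by Girsanov's theorem it makes $\hat W:=W-\int_0^\cdot u_s\dd s$ a Brownian motion independent of $\G$. Now $U$ solves the second equation with $\hat W$ in place of $W$, and that equation is solved path by path by Picard iteration. Hence
\begin{equation}\label{G}
\E f(\bar U_t)=\E[Rf(U_t)],\qquad f\in\B_b(\R^n).
\end{equation}
If $f>0$ and $\E\Gamma^2<\infty$, Jensen's inequality gives
$$\log\E f(\bar U_t)\ge\E\log f(U_t)+\E\log R\ge \E\log f(U_t)-\tfrac12\E\Gamma^2.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $t$ and set $(Hz)_s:=z_s-\frac stz_t$. By \eqref{Z}, the process $U^\mu:=X^\mu-HZ^\mu$ satisfies $U_0^\mu=0$, $U^\mu_t=X^\mu_t$ and
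\begin{equation}\label{U}
\dd U_s^\mu=\beta^\mu_s(U_s^\mu)\,\dd s+\lambda\,\dd W_s,\qquad
\beta_s^\mu(x):=b_s\big(x+(HZ^\mu)_s,\mu_s\big)+\tfrac1tZ_t^\mu.
\end{equation}
As $Z^\mu$ is $\G$-measurable, $\beta^\mu$ is a random drift. Apply Lemma \ref{L1} to $(U,\bar U)=(U^\nu,U^\mu)$, with $J=\lambda I_d$ and $g=(\beta^\mu-\beta^\nu)/\lambda$. For $D:=Z^\mu-Z^\nu$, {\bf (A)} and \eqref{ST} give
\begin{equation}\label{g}
\lambda^2|g_s(x)|^2\le2K_s\big(4\|D\|_t^2+c_0^2\W_2(\mu,\nu)^2\big)+2t^{-2}\|D\|_t^2.
\end{equation}
Choose $(X_0^\mu,X_0^\nu)$ optimal for $\W_2$. By Doob's inequality and It\^o's isometry,
$$\E\|D\|_t^2\le4\E|D_t|^2\le4\big(1+c_0^2\|K\|_{L^1}\big)\W_2(\mu,\nu)^2.$$
Integrating \eqref{g} over $[0,t]$ therefore gives $\E\Gamma^2\le\frac ct\W_2(\mu,\nu)^2$.
\end{proof}

\subsection{Bismut formula}

Let $k\in(1,\infty)$ and $k^*:=k/(k-1)$. A continuous function $h$ on $\PP_k(\R^d)$ is \emph{intrinsically differentiable} if, for each $\mu$,
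$$D_\phi^Ih(\mu):=\lim_{\vv\downarrow0}\vv^{-1}\big\{h(\mu\circ(\mathrm{id}+\vv\phi)^{-1})-h(\mu)\big\}$$
defines a bounded linear functional of $\phi\in L^k(\mu):=L^k(\R^d\to\R^d;\mu)$. We identify this functional with $D^Ih(\mu)\in L^{k^*}(\mu)$. We write $h\in C^1$ if, in addition, the limit is uniform over $\|\phi\|_{L^k(\mu)}\le1$ and $D^Ih(\mu)(y)$ has a version continuous in $(\mu,y)$. A function of $(x,\mu)$ is $C^{1,1}$ if it is $C^1$ in each variable and both derivatives are jointly continuous. These notions apply componentwise to vectors and matrices.

We use the following chain rule \cite[Theorem 2.1(2)]{BRW}. If $h\in C^1$ and $|D^Ih(\mu)(y)|\le C(1+|y|^{k-1})$ for all $\mu,y$, then
\begin{equation}\label{CR}
\lim_{\vv\downarrow0}\vv^{-1}\big\{h(\LL_{\zeta+\vv\eta})-h(\LL_\zeta)\big\}=\E\langle D^Ih(\LL_\zeta)(\zeta),\eta\rangle,\qquad\zeta,\eta\in L^k(\mathbb P).
\end{equation}

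\begin{enumerate}
\item[{\bf (B)}] Condition {\bf (A)} holds with $(\PP_k,\W_k)$ in place of $(\PP_2,\W_2)$. Moreover $b_s\in C^{1,1}$, $\ts_s\in C^1$, and for all $s,x,\mu,y$,
$$|D^Ib_s(x,\cdot)(\mu)(y)|+|D^I\ts_s(\mu)(y)|\le\sqrt{K_s}\,(1+|y|^{k-1}).$$
\end{enumerate}
The first sentence of {\bf (B)} is also used in \cite{HW}, where it is presented as a consequence of the derivative bounds. We list it because it does not follow from them. Indeed, for $d=1$, $k=2$, $\ts=0$ and $b(x,\mu)=\mu(|\cdot|^2)$ those bounds hold, but the mean $a_s$ of a solution satisfies $a'\ge a^2$. So there is no solution on $[0,T]$ when $a_0>1/T$.

Let $\X$ be the Banach space of continuous $(\F_s)$-adapted processes with norm $N_T$, where $N_s(Y):=(\E\|Y\|_s^k)^{1/k}$. Given $\mu\in\PP_k(\R^d)$ and $\phi\in L^k(\mu)$, write $X:=X^\mu$. Let $X^{\mu^\vv}$ be the solution started at $X_0+\vv\phi(X_0)$, whose initial law is $\mu^\vv:=\mu\circ(\mathrm{id}+\vv\phi)^{-1}$. For $V\in\X$ put
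$$\dot b_s(V):=\E\langle D^Ib_s(x,\cdot)(\mu_s)(X_s),V_s\rangle\big|_{x=X_s},\qquad
\dot\sigma_s(V):=\E\langle D^I\ts_s(\mu_s)(X_s),V_s\rangle.$$

\begin{thm}\label{T2}
Under {\bf (B)} there is a constant $c$ such that the following hold for all $\mu\in\PP_k(\R^d)$ and $\phi\in L^k(\mu)$.
\begin{enumerate}
\item[$(1)$] The limit $V=\nabla_\phi X^\mu:=\lim_{\vv\downarrow0}(X^{\mu^\vv}-X)/\vv$ exists in $\X$, and $N_T(V)\le c\|\phi\|_{L^k(\mu)}$.
\item[$(2)$] Let $\dot Z_s:=\phi(X_0)+\int_0^s\dot\sigma_r(V)\,\dd\tW_r$. For $t\in(0,T]$ and $f\in\B_b(\R^d)$, the function $P_tf$ is intrinsically differentiable, with
\begin{equation}\label{BF}
D_\phi^IP_tf(\mu)=\frac1\lambda\E\bigg[f(X_t)\int_0^t\Big\langle\nabla_{(H\dot Z)_s}b_s(\cdot,\mu_s)(X_s)+\dot b_s(V)+\frac{\dot Z_t}t,\dd W_s\Big\rangle\bigg]
\end{equation}
and $\|D^IP_tf(\mu)\|_{L^{k^*}(\mu)}\le c\,t^{-1/2}(P_t|f|^{k^*}(\mu))^{1/k^*}$.
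\end{enumerate}
\end{thm}

This is \cite[Theorem 2.2]{HW}, where $(H\dot Z)_s$ is denoted by $N_{s,t}^{\mu,\phi}$ and $\dot b_s(V)+\dot Z_t/t$ by $M_{s,t}^{\mu,\phi}$. It rests on a first order version of Lemma \ref{L1}.

\begin{lem}\label{L2}
In the setting of Lemma \ref{L1}, let $I=\int_0^t\langle g_s(U_s),\dd W_s\rangle$ and suppose $\E\Gamma<\infty$. Then
$$\big|\E f(\bar U_t)-\E f(U_t)-\E[f(U_t)I]\big|\le2\|f\|_\infty\E[\Gamma\wedge\Gamma^2],\qquad f\in\B_b(\R^n).$$
\end{lem}

\begin{proof}
We have $\E[R|\G]=1$, $\E[I|\G]=0$ and $\E[I^2|\G]\le\Gamma^2$. Thus
$$R-1-I=(R-1-\log R)-\frac12\int_0^t|u_s|^2\dd s$$
is a difference of two nonnegative terms with the same conditional mean, which is at most $\Gamma^2/2$. So $\E[\,|R-1-I|\,|\,\G]$ is at most $\Gamma^2$. By the triangle inequality it is also at most $2+\Gamma$. Since $\Gamma^2\wedge(2+\Gamma)\le2(\Gamma\wedge\Gamma^2)$, the claim follows from \eqref{G}.
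\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Steps (a) and (b) are the usual treatment of a fixed point depending on a parameter. They prove facts that \cite{HW} quotes from the literature.

(a) Write \eqref{E} as $X=X_0+\Psi(X)$. This step uses only the first sentence of {\bf (B)}, by which $\Psi$ maps $\X$ to itself. As the integrand against $\tW$ is deterministic, the Minkowski and BDG inequalities give
$$N_s(\Psi(Y)-\Psi(Y'))^2\le C\int_0^sK_rN_r(Y-Y')^2\,\dd r$$
for a constant $C$. So $\Psi$ is a $\frac12$-contraction for the equivalent norm $\sup_s\e^{-2C\int_0^sK_r\dd r}N_s$. This yields well-posedness and
\begin{equation}\label{FP}
N_T(Y-Y')\le c_0N_T\big(Y-\Psi(Y)-Y'+\Psi(Y')\big),\qquad Y,Y'\in\X.
\end{equation}
Applied to two solutions, \eqref{FP} gives \eqref{ST}, and hence \eqref{g}, with $\W_k$ in place of $\W_2$.

(b) Let $(Y^\vv-X)/\vv$ tend to some $V$ in $\X$, and let $y^\vv/\vv\to y$ in $\R^d$. By \eqref{CR}, the Lipschitz condition and the continuity of $\nabla b_s$,
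\begin{equation}\label{LIM}
\begin{split}
&\vv^{-1}\big\{b_s(X_s+y^\vv,\LL_{Y_s^\vv})-b_s(X_s,\mu_s)\big\}\to\nabla_yb_s(\cdot,\mu_s)(X_s)+\dot b_s(V),\\
&\vv^{-1}\big\{\ts_s(\LL_{Y_s^\vv})-\ts_s(\mu_s)\big\}\to\dot\sigma_s(V).
\end{split}
\end{equation}
For $Y^\vv=X+\vv V$ and $y^\vv=\vv V_s$, these quotients are bounded by $\sqrt{K_s}(\|V\|_T+N_T(V))$. By dominated convergence, $\Psi(X+\vv V)=\Psi(X)+\vv LV+o(\vv)$ in $\X$ for a linear map $L$, which inherits the contraction property. Let $V$ be the solution of $V=\phi(X_0)+LV$. It is linear in $\phi$, and $N_T(V)\le c_0\|\phi\|_{L^k(\mu)}$. For $Y=X^{\mu^\vv}$ and $Y'=X+\vv V$ the right side of \eqref{FP} is $o(\vv)$, which proves (1). The second line of \eqref{LIM} then shows that $D^\vv:=Z^{\mu^\vv}-Z^\mu$ satisfies $D^\vv/\vv\to\dot Z$ in $\X$. Also $N_T(D^\vv)\le c\vv\|\phi\|_{L^k(\mu)}$, by (a) and BDG.

(c) Apply Lemma \ref{L2} to $(U,\bar U)=(U^\mu,U^{\mu^\vv})$ from \eqref{U}. Here $I$ equals $I_\vv:=\int_0^t\langle u^\vv_s,\dd W_s\rangle$, where
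$$\lambda u_s^\vv=b_s\big(X_s+(HD^\vv)_s,\mu_s^\vv\big)-b_s(X_s,\mu_s)+D_t^\vv/t.$$
By BDG and \eqref{g}, the corresponding $\Gamma_\vv$ and $I_\vv$ satisfy
\begin{equation}\label{LK}
\|\Gamma_\vv\|_{L^k(\mathbb P)}+\|I_\vv\|_{L^k(\mathbb P)}\le c\,\vv\,t^{-1/2}\|\phi\|_{L^k(\mu)}.
\end{equation}
Hence $\E[\Gamma_\vv\wedge\Gamma_\vv^2]\le\E\Gamma_\vv^{k\wedge2}=o(\vv)$, and so
$$P_tf(\mu^\vv)-P_tf(\mu)=\E[f(X_t)I_\vv]+o(\vv).$$
Let $\lambda\dot u_s$ be the integrand in \eqref{BF}. Every sequence $\vv\downarrow0$ has a subsequence along which $\|D^\vv/\vv-\dot Z\|_t\to0$ a.s. Along it, \eqref{LIM}, \eqref{g} and dominated convergence give $\int_0^t|u_s^\vv/\vv-\dot u_s|^2\dd s\to0$ a.s. Therefore $I_\vv/\vv\to\int_0^t\langle\dot u_s,\dd W_s\rangle$ in probability, and in $L^1$ by \eqref{LK} and $k>1$. This proves \eqref{BF}.

The right side of \eqref{BF} is linear in $\phi$, and the gradient bound follows from \eqref{LK}, Fatou's lemma and H\"older's inequality. Finally, $P_tf$ is continuous: for $\W_k$-optimal initial values, Lemma \ref{L2} and \eqref{g} give
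$|P_tf(\nu)-P_tf(\mu)|\le3\|f\|_\infty\E\Gamma\le c\,t^{-1/2}\|f\|_\infty\W_k(\mu,\nu)$.
\end{proof}

\section{Degenerate case}

Let $A$ and $M$ be $m\times m$ and $m\times d$ matrices. From now on $P_t$ refers to the following system for $X=(X^{(1)},X^{(2)})\in\R^{m+d}$:
\begin{equation}\label{DE}
\begin{cases}
\dd X_s^{(1)}=(AX_s^{(1)}+MX_s^{(2)})\,\dd s,\\
\dd X_s^{(2)}=b_s(X_s,\LL_{X_s})\,\dd s+\lambda\,\dd W_s+\ts_s(\LL_{X_s})\,\dd\tW_s.
\end{cases}
\end{equation}
The proofs of Section 2 carry over once the linear map $H$ is adapted to the first equation.

\subsection{Log-Harnack inequality}

\begin{enumerate}
\item[{\bf (C)}] The bounds in {\bf (A)} hold on $\R^{m+d}\times\PP_2(\R^{m+d})$, and for some $1\le l\le m$,
\begin{equation}\label{RK}
\mathrm{Rank}[M,AM,\dots,A^{l-1}M]=m.
\end{equation}
\end{enumerate}
Steps (a) and (b) above do not use non-degeneracy. In particular \eqref{DE} is well-posed and \eqref{ST} holds. As in \cite{HW}, let $\W_{2,t}$ be the $L^2$-Wasserstein distance for the norm $(t^{-2}|x^{(1)}|^2+|x^{(2)}|^2)^{1/2}$. Then $(1\vee T)^{-1}\W_2\le\W_{2,t}\le(1\vee T)t^{-1}\W_2$.

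\begin{thm}\label{T3}
Under {\bf (C)} there is a constant $c$ such that, for all $t\in(0,T]$, $\mu,\nu\in\PP_2(\R^{m+d})$ and $0<f\in\B_b(\R^{m+d})$,
$$P_t\log f(\nu)-\log P_tf(\mu)\le\frac c{t^{2l-1}}\W_{2,t}(\mu,\nu)^2\le\frac{c(1\vee T^2)}{t^{2l+1}}\W_2(\mu,\nu)^2.$$
The same bounds hold for $\Ent(P_t^*\nu|P_t^*\mu)$.
\end{thm}

This contains \cite[Theorem 3.1]{HW}, where the exponents are $4l-3$ and $4l-1$.

\begin{proof}
(a) We need a $C^1$ function $S$ on $[0,t]$, with values in the $d\times m$ matrices, such that
\begin{equation}\label{S}
S(0)=S(t)=0,\qquad\int_0^t\e^{-sA}MS(s)\,\dd s=I_m.
\end{equation}
We use a classical device of linear control theory (cf.\ \cite[Chapter 1]{Co}). By \eqref{RK} there are matrices $G_i$ with $\sum_{i=0}^{l-1}A^iMG_i=I_m$. Fix $\chi\in C_c^\infty((0,1))$ with integral $1$, and set
$$S(s):=\sum_{i=0}^{l-1}G_i\frac{\dd^i}{\dd s^i}\Big\{\frac1t\chi\Big(\frac st\Big)\e^{sA}\Big\}.$$
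Integrating by parts $i$ times in the $i$-th term, the integral in \eqref{S} becomes
$$\int_0^t\e^{-sA}\Big(\sum_{i=0}^{l-1}A^iMG_i\Big)\e^{sA}\,\frac1t\chi\Big(\frac st\Big)\dd s=I_m.$$
So \eqref{S} holds, and clearly $\|S\|_t+t\|S'\|_t\le c\,t^{-l}$.

(b) For a continuous path $z_s=(z^{(1)},z_s^{(2)})$ with constant first component, define
\begin{align*}
&y(z):=z^{(1)}+\int_0^t\e^{-rA}M\Big(z_r^{(2)}-\frac rtz_t^{(2)}\Big)\dd r,\qquad
\alpha_s(z):=-\frac stz_t^{(2)}-S(s)y(z),\\
&(Hz)_s^{(2)}:=z_s^{(2)}+\alpha_s(z),\qquad
(Hz)_s^{(1)}:=\e^{sA}\Big(z^{(1)}+\int_0^s\e^{-rA}M(Hz)_r^{(2)}\dd r\Big).
\end{align*}
By \eqref{S}, $(Hz)_0=z_0$ and $(Hz)_t=0$. With $[z]:=t^{-1}|z^{(1)}|+\|z^{(2)}\|_t$ we have $|y(z)|\le ct[z]$, so that
\begin{equation}\label{HB}
\|Hz\|_t+t\|\alpha'(z)\|_t\le c\,t^{1-l}[z].
\end{equation}

(c) Let $Z_s^\mu:=X_0^\mu+(0,\int_0^s\ts_r(\mu_r)\,\dd\tW_r)$ and $U^\mu:=X^\mu-HZ^\mu$. Again $U_0^\mu=0$ and $U_t^\mu=X_t^\mu$, and $U^\mu$ solves
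$$\dd U_s^{(1)}=(AU_s^{(1)}+MU_s^{(2)})\,\dd s,\qquad\dd U_s^{(2)}=\beta^\mu_s(U_s)\,\dd s+\lambda\,\dd W_s,$$
where $\beta_s^\mu(x):=b_s(x+(HZ^\mu)_s,\mu_s)-\alpha_s'(Z^\mu)$. Apply Lemma \ref{L1} to $(U^\nu,U^\mu)$ with $Jw=(0,\lambda w)$ and $g=(\beta^\mu-\beta^\nu)/\lambda$. By {\bf (C)}, \eqref{ST} and \eqref{HB},
\begin{equation}\label{GD}
\Gamma^2\le c\,t^{1-2l}\big([Z^\mu-Z^\nu]^2+\W_2(\mu,\nu)^2\big).
\end{equation}
Choose $(X_0^\mu,X_0^\nu)$ optimal for $\W_{2,t}$. Doob's inequality, \eqref{ST} and $\W_2\le c\W_{2,t}$ then give $\E\Gamma^2\le c\,t^{1-2l}\W_{2,t}(\mu,\nu)^2$.
\end{proof}

The exponents cannot be lowered. Take $d=1$, $m=l$, $b=\ts=0$, $M=e_l$, $Ae_1=0$ and $Ae_j=e_{j-1}$ for $j\ge2$. Let $\mu=\delta_0$ and $\nu=\delta_{(e_1,0)}$. The first coordinates of $X_t^\mu$ and $X_t^\nu$ are Gaussian with means $0$ and $1$ and common variance $\kappa t^{2l+1}$, for a constant $\kappa>0$. Hence $\Ent(P_t^*\nu|P_t^*\mu)\ge(2\kappa t^{2l+1})^{-1}$, while $\W_2(\mu,\nu)=t\,\W_{2,t}(\mu,\nu)=1$.

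\subsection{Bismut formula}

\begin{enumerate}
\item[{\bf (D)}] Condition {\bf (B)} holds on $\R^{m+d}\times\PP_k(\R^{m+d})$, and \eqref{RK} holds.
\end{enumerate}
We keep the notation of Subsection 2.2, with $\dot Z_s:=\phi(X_0)+(0,\int_0^s\dot\sigma_r(V)\,\dd\tW_r)$.

\begin{thm}\label{T4}
Under {\bf (D)}, assertion $(1)$ of Theorem \ref{T2} holds for \eqref{DE}. Let $t\in(0,T]$, and define $H$ and $\alpha$ as above from any $C^1$ function $S$ satisfying \eqref{S}. For $f\in\B_b(\R^{m+d})$, the function $P_tf$ is intrinsically differentiable, with
$$D_\phi^IP_tf(\mu)=\frac1\lambda\E\bigg[f(X_t)\int_0^t\Big\langle\nabla_{(H\dot Z)_s}b_s(\cdot,\mu_s)(X_s)+\dot b_s(V)-\alpha_s'(\dot Z),\dd W_s\Big\rangle\bigg]$$
and $\|D^IP_tf(\mu)\|_{L^{k^*}(\mu)}\le c\,t^{-l-\frac12}(P_t|f|^{k^*}(\mu))^{1/k^*}$.
\end{thm}

\begin{proof}
Steps (a) and (b) of the proof of Theorem \ref{T2} apply unchanged. In step (c) we use the processes $U^\mu$ of this section, for which
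$$\lambda u_s^\vv=b_s\big(X_s+(HD^\vv)_s,\mu_s^\vv\big)-b_s(X_s,\mu_s)-\alpha'_s(D^\vv).$$
The maps $H$ and $\alpha'$ are linear and bounded for $\|\cdot\|_t$. So \eqref{g} (with $\W_k$) and \eqref{LK} hold up to constants depending on $t$ and $S$, and step (c) gives the formula and the continuity of $P_tf$. For the gradient bound, take the function $S$ constructed in the proof of Theorem \ref{T3}. Then \eqref{GD} holds with $\W_k$ in place of $\W_2$. Since $[z]\le c\,t^{-1}\|z\|_t$, we get \eqref{LK} with $t^{-l-1/2}$ in place of $t^{-1/2}$.
\end{proof}

The formula of \cite[Theorem 3.2]{HW} is the case
$$S(s)=\frac{s(t-s)}{t^2}M^*\e^{-sA^*}Q_t^{-1},\qquad Q_t:=\int_0^t\frac{s(t-s)}{t^2}\e^{-sA}MM^*\e^{-sA^*}\dd s,$$
where $Q_t$ is invertible by \eqref{RK}. The gradient bound stated there has exponent $2l-\frac12\ge l+\frac12$, so it follows as well.

\end{document}
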